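\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\G{\mathcal{G}}
\def\A{\mathcal{A}}
\def\e{\varepsilon}
\def\z{\mathbf{z}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Unique ergodicity for explicit and random infinite staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit condition on the step sizes of an infinite staircase under which the translation flow is uniquely ergodic in almost every direction. For a Baire generic staircase the remaining directions have Hausdorff dimension zero. Lebesgue almost every staircase is uniquely ergodic in a residual set of directions. In all these cases every orbit which does not escape to infinity is generic, which answers a question of M\'alaga Sabogal and Troubetzkoy for staircases.
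\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Kerckhoff, Masur and Smillie, the flow on a compact translation surface has a single invariant probability measure in almost every direction \cite{KeMaSm}. In infinite area one asks instead for a single invariant Radon measure up to scaling. This fails for the best understood examples. The regular staircase has a one parameter family of ergodic Radon measures in each irrational direction \cite{AaNaSaSo,HoHuWe}; their generic points are studied in \cite{DoSa}. On other periodic surfaces almost no direction is even ergodic \cite{FrUl}.

M\'alaga Sabogal and Troubetzkoy showed that periodic surfaces are never uniquely ergodic, but that a Baire generic staircase with varying step sizes is uniquely ergodic in almost every direction \cite{MSTr}. To our knowledge this is the strongest result so far on staircases of infinite area. It is proved by approximating with compact surfaces at an unspecified speed, so it applies to no given staircase and to no given random model. Its authors leave open whether all non-escaping orbits are generic, as Sarig's notion of unique ergodicity in the broad sense requires \cite{Sa}. For closely related random staircases, ergodicity itself is posed as a question in \cite[\S 1.2]{DeHuVa}.

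Our main result replaces genericity by an inequality (Theorem \ref{narrow}). It is enough that, for some $\gamma>3$ and infinitely many $N$, one of the first $N$ steps on each side has size at most $\exp(-N^\gamma)$. Nothing is asked of the other steps. The conclusion includes unique ergodicity in the broad sense, and it holds almost surely for a class of independent identically distributed steps (Corollary \ref{iid}). For a generic staircase we obtain the same conclusion in every irrational direction which is not Liouville (Theorem \ref{generic}). Finally, we obtain it for Lebesgue almost every staircase in a residual set of directions, and we show that it can hold when the steps are bounded away from zero (Theorem \ref{random}).

An earlier passage from generic to explicit examples is due to Vorobets, for ergodic polygonal billiards \cite{Vo}. Here the main tool is an equidistribution estimate for finite staircases, in which the logarithm of the time is polynomial in the number of steps and does not depend on their sizes.

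\section{Definitions and main results}
\subsection{Ergodic theory}
Let $\T=\R/\Z$ and $X=\T\times\Z$, and let $\mu$ be the length measure on $X$. We write $\|x\|$ for the distance from $x$ to $\Z$. A \textit{Radon measure} is a Borel measure which is finite on compact sets.

Let $T$ be a Borel bijection of $X$ preserving $\mu$. A point $z$ is \textit{forward exceptional} if its forward orbit visits each compact set finitely often. It is \textit{forward generic} if
$$\frac{\sum_{k=0}^{\ell}f(T^kz)}{\sum_{k=0}^{\ell}g(T^kz)}\longrightarrow\frac{\mu(f)}{\mu(g)}$$
for all $f,g\in C_c(X)$ with $g\ge0$ and $\mu(g)>0$. The backward notions are defined using $T^{-1}$. We will prove the following three properties.
\begin{itemize}
\item[\bf U1] Every $T$-invariant Radon measure is a multiple of $\mu$.
\item[\bf U2] Every point is forward generic or forward exceptional, and every point is backward generic or backward exceptional.
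\item[\bf U3] No point is both forward and backward exceptional.
\end{itemize}
Property {\bf U1} is unique ergodicity. Together with {\bf U2} it implies unique ergodicity in the broad sense. Properties {\bf U2} and {\bf U3} imply that every bi-infinite orbit is dense.

\subsection{Staircases}
Let $w\in(0,1)^\Z$. Stack $2\times1$ rectangles indexed by $\Z$, shifting each to the right so that rectangles $n$ and $n+1$ meet along a segment of length $w_n$. Identifying opposite sides gives the \textit{staircase} $S_w$ of \cite{MSTr}. The horizontal midlines of the rectangles are circles. They form a section for the flow in any direction $\theta\in(0,\pi)$; the opposite directions give the inverse flows.

It is convenient to place the return map in a larger class. A \textit{chain} is a sequence $(I_n)_{n\in\Z}$ of possibly empty arcs $[u,v)$ of $\T$ such that $I_n\cap I_{n+1}=\emptyset$. Let $\sigma_x$ be the product of the disjoint transpositions $(n,n+1)$ over those $n$ with $x\in I_n$. The \textit{chain map} with angle $\alpha$ is
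$$T(x,n)=(x+\alpha,\sigma_x n).$$

Give a point of the $n$th midline the coordinates $(x,n)$, where $2x$ is the abscissa, modulo $2$, at which its orbit reaches the top of that rectangle. We measure abscissas from the left side of rectangle $0$. The return map is then the chain map given by
$$\alpha=\tfrac12\cot\theta,\qquad I_n=[c_{n+1},c_n),\qquad c_0=0,\quad c_{n+1}=c_n-\tfrac12w_n .$$
The use of half-open arcs extends it to the singular orbits. We call $\theta$ \textit{good} for $w$ if this map satisfies {\bf U1}--{\bf U3}. In a good direction, area is the only Radon measure invariant under the flow, up to scaling.

\begin{theorem}\label{narrow}
Let $w\in(0,1)^\Z$. Suppose that for some $\gamma>3$ and infinitely many $N$,
\begin{equation}\label{hyp}
\min_{-N\le n<0}w_n\le e^{-N^\gamma}\quad\text{and}\quad\min_{0<n\le N}w_n\le e^{-N^\gamma}.
\end{equation}
Then the good directions for $w$ contain a dense $G_\delta$ set of full measure.
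\end{theorem}

One example is $w_n=\exp(-1-n^4)$. Another is $w_{\pm2^k}=\exp(-16^k)$, with all other steps equal to $1/2$. The sequences satisfying the hypothesis contain a dense $G_\delta$ subset of $[0,1]^\Z$. On a smaller generic set we can name the directions.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ subset of $[0,1]^\Z$, contained in $(0,1)^\Z$, for each element of which $\theta$ is good whenever $\cot\theta$ is neither rational nor a Liouville number. In particular, the directions which are not good have Hausdorff dimension zero.
\end{theorem}

\subsection{Random staircases}
Theorem \ref{narrow} has the following consequence.

\begin{corollary}\label{iid}
Let the $w_n\in(0,1)$ be independent and identically distributed. Suppose that $\mathbb P(w_0\le e^{-t})\ge t^{-\beta}$ for some $\beta<1/3$ and arbitrarily large $t$. Then almost surely almost every direction is good.
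\end{corollary}

For instance, take $w_n=\exp(1-U_n^{-4})$ with the $U_n$ independent and uniform on $(0,1)$. The law of each step is then equivalent to Lebesgue measure on $(0,1)$. Uniformly distributed steps do not satisfy \eqref{hyp}, but they are covered by the next theorem.

\begin{theorem}\label{random}
\begin{enumerate}
\item Suppose that $1$ and the $w_n$ are linearly independent over $\Q$, and that $w_{n-1}+w_n+w_{n+1}$ has lower limit $0$ both as $n\to+\infty$ and as $n\to-\infty$. Then the good directions for $w$ are residual. This applies to Lebesgue almost every $w\in(0,1)^\Z$.
\item Let $J\subset(0,1)$ be any open interval. For Lebesgue almost every $w\in J^\Z$, the good directions are residual in $\{\theta:0<\cot\theta<|J|/2\}$.
\end{enumerate}
\end{theorem}

A staircase with constant steps is periodic, so it has no uniquely ergodic direction. Part (2) shows that it has uniformly small perturbations with uncountably many.

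\subsection{Comparison to the earlier result}
Theorem 3 of \cite{MSTr} is stated for one set of directions common to all the generic staircases. In Theorem \ref{narrow} the set depends on $w$. In Theorem \ref{generic} it is common and has full measure, though it is not a $G_\delta$.

We have not been able to decide whether almost every direction is good when the steps are independent and uniform. Corollary \ref{iid} and Theorem \ref{random} are partial results towards this. We do not claim that the exponent $3$ is optimal, and we do not treat the wind-tree model.

\section{A criterion for unique ergodicity}
For an integer $b\ge1$, let $\G_b$ be the finite set of indicator functions of the sets $A\times\{n\}$, where $|n|\le b$ and $A$ is either $\T$ or a half-open arc with endpoints in $\frac1{b!}\Z$. Let $\G=\bigcup_b\G_b$. For a finite orbit segment $\z$ we write $g(\z)$ for the sum of $g$ over its points.

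We say that $T$ is \textit{$b$-uniform} if there are a compact set $Y$ and a constant $H$ with the following property. For every finite orbit segment $\z$ there is $t\ge0$ such that
\begin{equation}\label{unif}
|g(\z)-t\mu(g)|\le t/b+He(\z)\qquad\text{for all }g\in\G_b,
\end{equation}
where $e(\z)\in\{0,1,2\}$ is the number of ends of $\z$ which lie in $Y$. The property becomes stronger as $b$ increases.

\begin{lemma}\label{criterion}
A chain map which is $b$-uniform for every $b$ satisfies {\bf U1}--{\bf U3}.
\end{lemma}

\begin{proof}
Suppose that the forward orbit of $z$ visits some circle infinitely often. Let $g_0$ be the indicator of that circle and let $\z_\ell=(z,\dots,T^\ell z)$. For fixed large $b$, the numbers $t$ attached to $\z_\ell$ tend to infinity, because $g_0(\z_\ell)$ does. Letting $\ell\to\infty$ and then $b\to\infty$ in \eqref{unif} gives
\begin{equation}\label{ratio}
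g(\z_\ell)/g_0(\z_\ell)\longrightarrow\mu(g)\qquad\text{for all }g\in\G .
\end{equation}
By uniform approximation on finitely many circles this extends to $C_c(X)$. Backward orbits are treated in the same way, which proves {\bf U2}.

Suppose that $z$ is exceptional in both directions, and let $g_0$ be the indicator of its circle. For each $b$, the segments $(T^{-\ell}z,\dots,T^\ell z)$ eventually have $e=0$. Hence \eqref{ratio} holds for these segments. This is impossible, since the orbit meets the circle in a finite set and so misses a rational arc. This proves {\bf U3}.

Let $\lambda$ be an invariant Radon measure and let $K=\T\times\{-n,\dots,n\}$. Let $W$ be the set of points of $K$ which never return to $K$. The sets $T^{-k}W$, $k\ge0$, are disjoint, so
$$\int_W\sum_{k\ge0}1_K\circ T^{-k}\,d\lambda=\sum_{k\ge0}\lambda(K\cap T^{-k}W)\le\lambda(K)<\infty .$$
By {\bf U2} and {\bf U3}, every point of $W$ is backward generic. The integrand is therefore infinite, and $\lambda(W)=0$. Thus $\lambda$-almost every point of $K$ returns infinitely often, and the first return map preserves $\lambda|_K$. By \eqref{ratio}, the Birkhoff averages under this map of any $g\in\G$ supported in $K$ tend to $\mu(g)/\mu(K)$. Integrating gives $\lambda(g)=\lambda(K)\mu(g)/\mu(K)$. Since $g$ and $n$ are arbitrary, {\bf U1} follows.
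\end{proof}

We will check uniformity by comparison with a compact system. The underlying idea, that an orbit which enters an almost closed region cannot leave it soon, comes from \cite{MSTr}.

\begin{lemma}\label{compare}
Let $T$ be a chain map, let $C\supset\{-b,\dots,b\}$ be a finite interval of integers, and let $T'$ be a bijection of $Y=\T\times C$ of the form $(x,n)\mapsto(x+\alpha,\sigma'_xn)$. Suppose that there are a set $B\subset\T$ and an integer $H$ such that
\begin{enumerate}
\item $T=T'$ on $(\T\setminus B)\times C$;
\item $B\cap(B+k\alpha)=\emptyset$ for $1\le k\le H$;
\item every $T'$-orbit segment $\z$ with $h\ge H$ points satisfies
$$\Big|g(\z)-\frac{h\mu(g)}{|C|}\Big|\le\frac{h}{b|C|}\qquad\text{for all }g\in\G_b .$$
\end{enumerate}
Then $T$ is $b$-uniform.
\end{lemma}

\begin{proof}
Cut a $T$-orbit segment after each point lying over $B$. By (1), each piece is either disjoint from $Y$ or is a $T'$-orbit segment. By (2), all pieces except the first and the last have at least $H$ points. Apply (3) to the long pieces in $Y$, and bound the error on a short piece in $Y$ by $H$. This gives \eqref{unif}, with $t|C|$ equal to the number of points of the segment in $Y$.
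\end{proof}

\section{Proof of the explicit result}
The strategy is as follows. We average a test function along orbits. Among sufficiently many time scales there is one at which this average is almost invariant. At that scale the return map to a short interval defines a connected graph whose vertices are the circles. A Poincar\'e inequality on the graph then forces the average to be almost the same on all of them. Poincar\'e inequalities on renormalized surfaces are used in a related way in \cite{Tr}.

\subsection{Equidistribution between two narrow steps}
Consider a chain and indices $i<-b$ and $j>b$ such that $0<|I_n|\le1/2$ for $i\le n\le j$. Put $d=j-i$. Let $P$ be the list, with repetitions, of the $2d+2$ endpoints of $I_i,\dots,I_j$. For $Q\ge1$ set
$$\delta_Q(y,y')=\min_{1\le|k|\le Q}\|y-y'-k\alpha\|,\qquad
\Phi(Q)=\sum_{y,y'\in P}\frac1{Q\,\delta_Q(y,y')}.$$
The sum includes the diagonal terms. Since $k=0$ is excluded, a bound on $\Phi$ does not require the endpoints to be far from each other. By a \textit{denominator} of $\alpha$ we mean the denominator of one of its continued fraction convergents. The facts we use about them are listed in \S\ref{rot}.

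\begin{proposition}\label{key}
For each $b$ and $\rho>0$ there is $R_0$ with the following property. Suppose that $|I_n|\ge\rho$ for $|n|\le b$. Let $R\ge\max(R_0,d^2)$ be an integer and let $M=\lceil dR\log^2R\rceil$. Suppose that $\alpha$ is irrational and has denominators $q_1,\dots,q_M$ such that
\begin{itemize}
\item[\bf A1] $q_1\ge R^{40}$, and $q_{r+1}\ge R^{40}q_r$ for $r<M$;
\item[\bf A2] $\Phi(q_r)<R$ and $\Phi(Rq_r)<R$ for all $r$;
\item[\bf A3] $|I_i|,|I_j|\le R^{-20}/q_M$.
\end{itemize}
Then the chain map $T$ is $b$-uniform.
\end{proposition}

\begin{proof}
Throughout, $R$ is large and the constants implied by $\ll$ and $O(\cdot)$ depend only on $b$.

\smallskip\noindent\textit{Choice of a scale.}
Emptying $I_i$ and $I_j$ gives a map $\tilde T$ of $\T\times\{i+1,\dots,j\}$. Let $\nu$ be the sum of the spectral measures, for $\tilde T$, of the functions in $\G_b$. Then $\nu(\T)\le|\G_b|$. Projecting the indicator of a circle onto the constants shows that $\nu(\{0\})\ge1/d$.

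By {\bf A1}, the intervals $\Lambda_r=(R^{-20}/q_r,R^{20}/q_r]$ are disjoint. Put
$$a_r=\nu\{\xi:\|\xi\|\le R^{-20}/q_r\},\qquad a_r'=\nu\{\xi:\|\xi\|\in\Lambda_r\}.$$
Since $a_{r+1}+a'_{r+1}\le a_r$, we have $\prod_r(1+a_r'/a_r)\le d|\G_b|$. At most $(2d+2)^2\le M/2$ of the $\Lambda_r$ contain a distance between two points of $P$. So we can choose $r$ such that $\Lambda_r$ contains no such distance and
\begin{equation}\label{band}
\frac{a'_r}{a_r}\ll\frac{\log(d|\G_b|)}{M}\ll\frac1{dR\log R}.
\end{equation}
Write $q=q_r$.

\smallskip\noindent\textit{The comparison map.}
By the choice of $r$, the points of $P$ form clusters of diameter at most $R^{-20}/q$, at mutual distances greater than $R^{20}/q$. Let $B$ be the union of the short closed arcs spanned by the clusters. Move every point of $P$ to the left end of its cluster. We obtain a list $P'$ and arcs $I'_n$ with $I_n\triangle I'_n\subset B$, where $I_n'$ is empty exactly when $|I_n|\le R^{-20}/q$. On each arc of $B$, the indicator of $I_n'$ takes the value that the indicator of $I_n$ takes just to the right of that arc. Hence consecutive arcs remain disjoint. By {\bf A3}, $I_i'$ and $I_j'$ are empty.

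Let $C$ be the largest interval of integers containing $0$ such that $I'_n\ne\emptyset$ whenever $n,n+1\in C$. If $R^{-20}<\rho$, then
$$\{-b,\dots,b\}\subset C\subset\{i+1,\dots,j\}.$$
The arcs $I'_n$ define a map $T'(x,n)=(x+\alpha,\sigma'_xn)$ of $Y=\T\times C$, and $T=\tilde T=T'$ on $(\T\setminus B)\times C$. By {\bf A2} we have $\delta_{Rq}(y,y')>R^{-2}/q$ on $P$. Thus conditions (1) and (2) of Lemma \ref{compare} hold with $H=Rq$, and it remains to prove (3). Also $\delta_q(y,y')>R^{-1}/q$ on $P$, so the sum $\Phi'$ formed with $P'$ satisfies $\Phi'(q)\le2R$.

For a function $G$ on $Y$ put $\osc G(x)=\max_nG(x,n)-\min_nG(x,n)$. We use the following inequality, which is proved in \S\ref{secPoincare}.

\begin{lemma}\label{poincare}
Let $G:Y\to[0,1]$ be such that $x\mapsto G(x,\cdot)$ is a right continuous step function with at most $qR^{-8}$ jumps. Then
$$\int_\T\osc G\ll R^{1/2}\max_{1\le k\le q}\|G\circ T'^k-G\|_2+R^{-7}.$$
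\end{lemma}

\noindent\textit{Almost invariant averages.}
Let $L=\lceil qR^{-10}\rceil$. For $g\in\G_b$ put
$$G_g=\frac1L\sum_{k=0}^{L-1}g\circ T'^k,\qquad \tilde G_g=\frac1L\sum_{k=0}^{L-1}g\circ\tilde T^k .$$
The function $x\mapsto G_g(x,\cdot)$ has at most $(2d+4)L\le qR^{-8}$ jumps.

The kernel $F(\xi)=\frac1L\sum_{k=0}^{L-1}e^{2\pi \mathrm{i}k\xi}$ satisfies $|F|\le1$ everywhere, and $|F|\le R^{-10}$ when $\|\xi\|>R^{20}/q$. When $\|\xi\|\le R^{-20}/q$ we have $|F|^2\ge1/2$, and $|e^{2\pi \mathrm{i}k\xi}-1|\ll R^{-20}$ for $1\le k\le q$. For these $k$ the spectral theorem gives
$$\sum_g\|\tilde G_g\circ\tilde T^k-\tilde G_g\|_2^2\ll a'_r+R^{-20},\qquad\sum_g\|\tilde G_g\|_2^2\ge a_r/2 .$$

If $x,x+\alpha,\dots,x+2q\alpha$ avoid $B$, then over $x$ the functions $\tilde G_g$ and $\tilde G_g\circ\tilde T^k$ agree with $G_g$ and $G_g\circ T'^k$, extended by zero. The other $x$ have measure $O(R^{-19})$. Over every $x$, each of these four functions is non-negative with sum at most $1$, since the maps permute the points of the fibres. Using \eqref{band}, we obtain
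\begin{equation}\label{almost}
\sum_g\|G_g\circ T'^k-G_g\|_2^2\ll\frac1{dR\log R}\sum_g\|G_g\|_2^2+R^{-19}.
\end{equation}
The bound on the fibre sums also gives
$$\|G_g\|_2^2\le\int_\T\max_nG_g(x,n)\,dx\le\frac1{|C|}+\int_\T\osc G_g .$$
Let $\omega=|C|\sum_g\int\osc G_g$. Since $|C|\le d\le R^{1/2}$, Lemma \ref{poincare} and \eqref{almost} yield
$$\omega^2\ll\frac{1+\omega}{\log R}+R^{-13}.$$
Hence $\omega\ll(\log R)^{-1/2}$.

\smallskip\noindent\textit{Passing to every orbit.}
The value $G_g(x,n)$ differs by at most $\osc G_g(x)$ from the mean of $G_g$ over the fibre of $x$. This mean has integral $\mu(g)/|C|$. Both the mean and $\osc G_g$ have variation at most $qR^{-8}$, and we apply the Denjoy--Koksma inequality to them. Moreover, the sums of $g$ and of $G_g$ along any orbit segment differ by at most $L$. So every $T'$-orbit segment $\z$ with $q$ points satisfies
$$\Big|\frac{g(\z)}q-\frac{\mu(g)}{|C|}\Big|\le\frac{\omega}{|C|}+O(R^{-8}).$$
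Split a segment with $h\ge Rq$ points into such segments and a remainder with fewer than $h/R$ points. The total error is at most
$$\frac h{|C|}\big(\omega+O(R^{-1/2})\big).$$
For $R$ large this proves (3) of Lemma \ref{compare}.
\end{proof}

\subsection{The Poincar\'e inequality}\label{secPoincare}
\begin{proof}[Proof of Lemma \ref{poincare}]
Let $q^-$ be the denominator preceding $q$, and let $\ell=\|q^-\alpha\|+\|q\alpha\|<2/q$. For $u\in\T$, the arc $J=J_u=[u,u+\ell)$ consists of two arcs on which the return times of the rotation are $q$ and $q^-$. Both have length at least $\|q\alpha\|$. We call their three endpoints the \textit{frame points}. They have the form $u+k\alpha$ with $|k|\le q$.

For $y\in P'$ put $\rho_y(u)=q\min_{|k|\le2q}\|u-y-k\alpha\|$. The set where $\rho_y<t$ has measure at most $10t$. Discard those $u$ for which $J_u$ contains a jump of $G$, those for which some $\rho_y(u)<R^{-8}$, and those on the rotation orbits of $P'$. The discarded set has measure $O(R^{-7})$. Call the remaining set $U$, and note that
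\begin{equation}\label{log}
\int_U\frac{du}{\rho_y(u)}\ll\log R .
\end{equation}

Fix $u\in U$. Whenever $n,n+1\in C$ and $y$ is an endpoint of $I'_n$, follow the points $(y,n)$ and $(y,n+1)$ backward under $T'$ until they first lie in $J\times C$, possibly at time zero. Mark the two points so obtained. Their first coordinate is $y-k\alpha$ with $0\le k<q$.

Cut $J\times C$ at the marked points and over the frame points. On each resulting half-open interval $E$ the return time is constant, and no iterate of $E$ before the return has a discontinuity of $T'$ in its interior. So the first return map translates $E\subset J\times\{n(E)\}$ into a single set $J\times\{n'(E)\}$. Let $\Gamma$ be the graph with vertex set $C$ and with an edge joining $n(E)$ to $n'(E)$ for each $E$.

\smallskip\noindent\textit{The graph is connected.}
Let $A\subset C$ be a connected component. Let $\Omega$ be the union of the $T'$-orbits through $J\times A$, and let $\Omega_x\subset C$ be its fibre over $x$. Then $\Omega_x=A$ for $x\in J$, and $\Omega_{x+\alpha}=\sigma'_x\Omega_x$ for all $x$. Call $x$ \textit{regular} if the fibre is constant near $x$. Interior points of $J$ are regular. If $x\notin P'$, then $x$ is regular if and only if $x+\alpha$ is.

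Consider a rotation orbit between two successive visits to the interior of $J$. If it meets $P'$, then it avoids $u$, so it takes at most $q$ steps. As $\Phi'(q)$ is finite, it then meets $P'$ only once. Regularity therefore propagates from its two ends to all of its points. So every point of $\T$ is regular, and $\Omega_x=A$ for all $x$. Thus $A$ is preserved by every $\sigma'_x$, and the definition of $C$ gives $A=C$.

\smallskip\noindent\textit{The lengths of the intervals.}
Consider marks over distinct points $y-k\alpha$ and $y'-k'\alpha$ of $J$. Distinct points of $P'$ are more than $\ell$ apart, so $k\ne k'$. Hence the distance between the marks is at least $\delta_q(y,y')$. The distance from a mark coming from $y$ to a frame point is at least $\rho_y(u)/q$. Each entry of the list $P'$ produces at most two marks, and so bounds at most four intervals. At most $2d$ intervals are bounded by two frame points, and $2d/(q\|q\alpha\|)\le\Phi'(q)$ because of the diagonal terms. Therefore
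$$D(u):=\sum_E\frac1{q|E|}\le5\Phi'(q)+4\sum_{y\in P'}\frac1{\rho_y(u)}.$$
By \eqref{log}, $\int_UD\ll R+d\log R\ll R$.

\smallskip\noindent\textit{Conclusion.}
The function $G$ takes a constant value $v_n$ on $J\times\{n\}$. Thus
$$\mathcal E(u):=\sum_Eq|E|\,(v_{n'(E)}-v_{n(E)})^2\le q\sum_{k\in\{q^-,q\}}\int_{J_u\times C}|G\circ T'^k-G|^2d\mu .$$
Since $q\ell<2$, integration gives $\int_U\mathcal E\le4\max_{1\le k\le q}\|G\circ T'^k-G\|_2^2$. Since $\Gamma$ is connected,
$$\osc G(u)\le\sum_E|v_{n'(E)}-v_{n(E)}|\le D(u)^{1/2}\mathcal E(u)^{1/2}.$$
Integrate over $U$ and apply the Cauchy--Schwarz inequality once more. On the discarded set use $\osc G\le1$.
\end{proof}

\subsection{The set of directions}
\begin{proof}[Proof of Theorem \ref{narrow}]
Fix $a>0$ with $3+2a<\gamma$. Let $N$ be large and satisfy \eqref{hyp}, and let $i<0<j$ realize the two minima. Then $d\le2N$. Put $R=\lceil N^{2+2a}\rceil$ and $M=\lceil dR\log^2R\rceil$.

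For $1\le r\le2M$ let $Q=Q_r=R^{50r}$. Say that $r$ is \textit{successful} for an irrational $\alpha$ if $\alpha$ has a denominator $q\in(QN^{-a},Q]$ and
$$\Phi(Q)<N^{2+a},\qquad\Phi(RQ)<N^{2+a}.$$
Since $Q\Phi(Q)$ is non-decreasing in $Q$, we then have $\Phi(q)<R$ and $\Phi(Rq)<R$. Let $W_N$ be the set of irrational $\alpha\in\T$ with at least $M$ successful indices. It is relatively open in the irrationals. For $\alpha\in W_N$, the denominators attached to $M$ successful indices satisfy {\bf A1} and {\bf A2}. They also satisfy {\bf A3}, because
$$\log(R^{20}q_M)\le(100M+20)\log R=O(N^{3+2a}\log^3N)=o(N^\gamma).$$

Now choose $\alpha$ uniformly in $\T$. If there is no denominator in $(QN^{-a},Q]$, then $\|k\alpha\|<1/Q$ for some $1\le k\le QN^{-a}$. This has probability at most $2N^{-a}$. Since $k\alpha$ is uniformly distributed for $k\neq0$, each term of $\Phi(Q)$ exceeds $t$ with probability at most $4/t$. Truncating the terms at $t\ge1$ and using Markov's inequality gives
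$$\mathbb P(\Phi(Q)\ge t)\le(2d+2)^2\,\frac{1+4\log t}t .$$
Take $t=N^{2+a}$, and argue likewise for $\Phi(RQ)$. Each index fails with probability $O(N^{-a}\log N)$. By Markov's inequality for the number of failures, the measure of $W_N$ tends to $1$.

The set of $\alpha$ lying in infinitely many $W_N$ is therefore a $G_\delta$ of full measure, and hence dense. Take such an $\alpha$ and any $b$, and let $\rho=\min_{|n|\le b}w_n/2$. For large $N$ we have $i<-b$, $j>b$ and $R\ge\max(R_0,d^2)$. Proposition \ref{key} shows that $T$ is $b$-uniform, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iid}]
Choose $\gamma>3$ with $\beta\gamma<1$. For $t$ as in the hypothesis let $N=\lfloor t^{1/\gamma}\rfloor$. Then \eqref{hyp} fails with probability at most $2(1-t^{-\beta})^N$, which tends to $0$. So almost surely \eqref{hyp} holds for infinitely many $N$.
\end{proof}

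\section{Proof of the generic result}
\begin{proof}[Proof of Theorem \ref{generic}]
The irrational numbers which are not Liouville form the increasing union of the compact sets
$$\A_b=\{\alpha\in[-b,b]:|\alpha-p/q|\ge b^{-1}q^{-b}\text{ for all }p\in\Z,\ q\ge1\}.$$
This union is invariant under multiplication by $2$ and $1/2$. By Lemma \ref{criterion} and Baire's theorem, it suffices to find, for each $b$, an open dense set of $w\in(0,1)^\Z$ for which $T$ is $b$-uniform for all $\alpha\in\A_b$.

Let $N>b$ and fix rational numbers $w^*_n\in(0,1)$ for $|n|<N$. Together with $w^*_{\pm N}=0$ they define a map $T'$ of $\T\times C$, where $C=\{-N+1,\dots,N\}$. The endpoints of its arcs form a finite set $P^*$ of rational points. Lemma \ref{rational} of the appendix gives $H$ such that (3) of Lemma \ref{compare} holds for all $\alpha\in\A_b$. By compactness there is $\delta>0$ with $\delta_H(y,y')\ge\delta$ for all $y,y'\in P^*$ and $\alpha\in\A_b$.

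Let $B$ be the $\delta/3$-neighborhood of $P^*$. It satisfies (2) of Lemma \ref{compare}. Condition (1) holds as soon as $w_n$ is close enough to $w_n^*$ for $|n|\le N$. This defines a non-empty open subset of $(0,1)^\Z$. The union of these sets over all $N$ and $w^*$ is dense.
\end{proof}

\section{Proof of the random result}
Here the staircase need not have steps narrow enough for Proposition \ref{key}. For suitable angles we create them by a conjugacy.

\subsection{Shortening a step}
Two chain maps are \textit{$b$-equivalent} if they are conjugate by a map $(x,n)\mapsto(x,\psi_xn)$, where the permutations $\psi_x$ fix $-b,\dots,b$ and move every integer by a uniformly bounded amount. Such a conjugacy preserves $b$-uniformity. Part (1) of the next lemma is the coboundary construction behind Veech's examples on two circles \cite{Ve1}; see also \cite{MaTa}.

\begin{lemma}\label{shorten}
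Let $|n|>b+1$.
\begin{enumerate}
\item Let $p$ and $q\ge1$ be integers with $\eta=q\alpha-p>0$. Suppose that $I_n+k\alpha$ is disjoint from $I_{n-1}\cup I_{n+1}$ for $0\le k<q$. Let $m\ge0$ be an integer with $2m\eta<|I_n|$. Deleting an arc of length $2m\eta$ from either end of $I_n$ gives a $b$-equivalent chain map.
\item For a staircase with $0<4\alpha<w_n$, replacing $w_n$ by $w_n-4\alpha$ gives a $b$-equivalent map.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The deleted arc is a disjoint union $E\cup(E+\eta)$, where $E$ consists of $m$ arcs of length $\eta$. Let $\varphi=\sum_{k=1}^q1_{E+k\alpha}$. Then
$$\varphi(x)+\varphi(x+\alpha)\equiv1_E(x)+1_{E+\eta}(x)\pmod2 .$$
Let $\tau=(n,n+1)$ and $\psi_x=\tau^{\varphi(x)}$. If $\varphi(x)$ or $\varphi(x+\alpha)$ is non-zero, then $x\notin I_{n-1}\cup I_{n+1}$, so $\sigma_x$ commutes with $\tau$. Hence $\psi_{x+\alpha}\sigma_x\psi_x^{-1}$ equals $\sigma_x\tau$ on the deleted arc and $\sigma_x$ elsewhere.

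(2) Suppose that $n>0$. By (1) with $p=0$ and $q=m=1$, we may delete an arc of length $2\alpha$ from the left end of $I_n$. Write the resulting permutation as $\sigma^-_x\tau_x\sigma^+_x$, where the factors come from the indices less than, equal to and greater than $n$. Put $\psi_x=(\sigma^+_{x-\alpha}\sigma^+_{x-2\alpha})^{-1}$. If $\tau_x$ is not the identity, then $x$, $x-\alpha$ and $x-2\alpha$ lie in the original $I_n$, so $\psi_x$ and $\psi_{x+\alpha}$ fix $n+1$. Therefore, for all $x$,
$$\psi_{x+\alpha}\,\sigma^-_x\tau_x\sigma^+_x\,\psi_x^{-1}=\sigma^-_x\tau_x\sigma^+_{x-2\alpha}.$$
All arcs of index greater than $n$ have now been translated by $2\alpha$, which gives the chain of the new staircase. For $n<0$, delete from the right end and use $\psi_x=\sigma^-_{x+\alpha}\sigma^-_x$. This replaces $\sigma_x^-$ by $\sigma^-_{x+2\alpha}$.
\end{proof}

\subsection{Angles near a rational number}
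\begin{proposition}\label{near}
Suppose that $1$ and the $w_n$ are linearly independent over $\Q$. Let $p_0/q_0$ be a reduced fraction with $q_0\ge1$, and let $m\ge0$ be an integer, with $p_0>0$ if $m>0$. Suppose that
\begin{equation}\label{triple}
0<w_k-\frac{4mp_0}{q_0}<\frac1{4q_0}\qquad\text{for }k=n-1,n,n+1
\end{equation}
holds for infinitely many $n$ of each sign. Then for each $b$, every neighborhood of $p_0/q_0$ contains an open interval in which $T$ is $b$-uniform for all irrational $\alpha$.
\end{proposition}

\begin{proof}
Choose $i<-b-2$ and $j>b+2$ satisfying \eqref{triple}, and put $d=j-i$. We take $\alpha=(p_0+1/s)/q_0$ with $s$ a large real number. Put $h_n=w_n/4-mp_0/q_0$. The numbers $1$, $h_i$, $h_j$ and $q_0c_n$, for $i<n\le j$ and $n\ne0$, are linearly independent over $\Q$. By Kronecker's theorem, for each small $\e>0$ there is an unbounded open set of $s>1$ such that
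\begin{gather}
\|s-\sqrt2\|<\e,\qquad\|sq_0c_n-n/d\|<\e\quad(i<n\le j),\label{kr1}\\
sh_n-m/q_0\in(0,\e)+\Z\quad(n=i,j).\label{kr2}
\end{gather}
We show that for a suitable $\e$, all large $s$ in this set for which $\alpha$ is irrational give a $b$-uniform map.

Apply Lemma \ref{shorten}(2) $m$ times at each of the six indices $i,i\pm1,j,j\pm1$. For large $s$, the six new arcs have positive length less than $1/(8q_0)$, while $\|k\alpha\|>1/(2q_0)$ for $0<k<q_0$. Since consecutive arcs are adjacent, Lemma \ref{shorten}(1) now applies at $i$ and at $j$, with $\eta=1/s$. For these two indices $|I_n|=2\eta(sh_n-m/q_0)$. By \eqref{kr2} we can reduce both arcs to positive length less than $2\e/s$. We keep the left end of $I_i$ and the right end of $I_j$.

In the resulting chain, every point of $P$ is within $2\e/s$ of a point $c_n+k_n\alpha$ with $i<n\le j$. Here $c_n$ refers to the original staircase, $k_j=2m$, $k_{i+1}=-2m$, and $k_n=0$ otherwise.

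Put $K=1+4m+q_0(d+1)$ and $\kappa=1/(16d^2Kq_0)$. We claim that for any $V\ge1$, if $\e$ is small enough, then
\begin{equation}\label{claim}
Q\,\delta_Q(y,y')\ge\kappa\qquad\text{for all }y,y'\in P\text{ and }s\le Q\le Vs .
\end{equation}
Let $\beta=c_n-c_{n'}$ with $i<n,n'\le j$. Let $k$ be an integer with $|k|\le Q+4m$, and with $k\ne0$ if $n=n'$. Let $u$ be the integer nearest to $k\alpha-\beta$, and put $v=kp_0-q_0u$. Then
\begin{equation}\label{ident}
q_0s(k\alpha-\beta-u)=k+sv-sq_0\beta ,
\end{equation}
which implies $|v|\le KQ/s\le KV$. If $v=0$ and $n=n'$, the right side of \eqref{ident} is a non-zero integer. Otherwise \eqref{kr1} shows that its absolute value is at least
$$\|v\sqrt2-(n-n')/d\|-(|v|+2)\e .$$
The first term is at least $1/d$ if $v=0$. If $v\ne0$, it is at least $\|dv\sqrt2\|/d\ge1/(4d^2|v|)$. For $\e$ small in terms of $V$, we conclude in all cases that $\|k\alpha-\beta\|\ge2\kappa/Q$. Passing to the actual points of $P$ costs at most $4\e/s\le4\e V/Q$. This proves \eqref{claim}.

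The constant $\kappa$ does not depend on $V$. So we may first choose an integer $R>\max(R_0,(2d+2)^2/\kappa)$, with $R_0$ and $M$ as in Proposition \ref{key}. We then take $V=R^{50M+2}$, and finally $\e$ so small that \eqref{claim} holds and $2\e V\le R^{-20}$. By \eqref{claim}, $\Phi(Q)<R$ for $s\le Q\le Vs$.

For $1\le r\le M$, let $q_r$ be the least denominator of $\alpha$ exceeding $Q=sR^{50r}$, and let $q^-$ be the preceding one. Then $\kappa/Q\le\|q^-\alpha\|<1/q_r$, so $Q<q_r<RQ$. These denominators satisfy {\bf A1}--{\bf A3}. By Proposition \ref{key} the modified chain map is $b$-uniform, and hence so is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
In part (1), Proposition \ref{near} applies with $m=0$ to every fraction. For each $b$, the map is therefore $b$-uniform for all irrational $\alpha$ in an open dense set. Lemma \ref{criterion} gives the conclusion. Independent uniform steps satisfy the hypotheses almost surely, since each rational relation has probability zero and disjoint triples of steps are independent.

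In part (2), let $0<p_0/q_0<|J|/4$. There is an integer $m$ with $4mp_0/q_0\in J$. Then \eqref{triple} has positive probability, so almost surely it holds for infinitely many $n$ of each sign. There are countably many fractions. The same argument thus gives a residual set of $\alpha\in(0,|J|/4)$.
\end{proof}

\section{Appendix}
\subsection{Rotations}\label{rot}
We recall some classical facts; see \cite{He}. Let $q^-<q$ be consecutive denominators of an irrational $\alpha$. Then
$$\|q\alpha\|<\|q^-\alpha\|<1/q,\qquad q\|q^-\alpha\|+q^-\|q\alpha\|=1,$$
and $q\alpha$ and $q^-\alpha$ lie on opposite sides of $0$. Consequently the first return map of the rotation to a half-open arc of length $\|q^-\alpha\|+\|q\alpha\|$ exchanges two arcs. Their lengths are $\|q^-\alpha\|$ and $\|q\alpha\|$, and their return times are $q$ and $q^-$ respectively. The Denjoy--Koksma inequality states that
$$\Big|\sum_{k=0}^{q-1}f(x+k\alpha)-q\int_\T f\Big|\le\operatorname{Var}f$$
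for every $x$ and every function $f$ of bounded variation.

\subsection{Uniform convergence for rational chains}
\begin{lemma}\label{rational}
Let $C\supset\{-b,\dots,b\}$ be a finite interval of integers. Consider a chain in which $I_n$ is non-empty with rational endpoints when $n,n+1\in C$, and is empty otherwise. Let $T'_\alpha$ be its map on $\T\times C$. For every compact set $\A$ of irrational numbers there is $H$ such that (3) of Lemma \ref{compare} holds for all $\alpha\in\A$.
\end{lemma}

\begin{proof}
Glue $|C|$ unit tori crosswise along the horizontal slits $I_n$. The result is a connected cover of the torus branched over rational points, so its Veech group is a lattice \cite{GuJu}. On such a surface the flow in any direction without saddle connections is uniquely ergodic \cite{Ve2}. This applies to the direction $(\alpha,1)$ for irrational $\alpha$, and $T'_\alpha$ is a return map of that flow. Invariant probability measures of $T'_\alpha$ project to Lebesgue measure on $\T$, so they do not charge the singular orbits. Hence $\mu/|C|$ is the only one.

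Suppose that the lemma fails. Then there are $\alpha_k\to\alpha\in\A$ and orbit segments of $T'_{\alpha_k}$, of lengths tending to infinity, which violate (3) for one fixed $g$. Let $\lambda$ be a weak limit of their empirical measures. Its projection to $\T$ is invariant under rotation by $\alpha$, so it is Lebesgue measure. For continuous $f$, the functions $f\circ T'_{\alpha_k}$ converge uniformly to $f\circ T'_\alpha$, which is continuous $\lambda$-almost everywhere. Thus $\lambda$ is $T'_\alpha$-invariant, and $\lambda=\mu/|C|$. Since $g$ is also continuous almost everywhere, its averages along the subsequence tend to $\mu(g)/|C|$. This is a contradiction.
\end{proof}

\begin{thebibliography}{AaNaSaSo}\footnotesize

\bibitem[AaNaSaSo]{AaNaSaSo} J.\ Aaronson, H.\ Nakada, O.\ Sarig and R.\ Solomyak, \textit{Invariant measures and asymptotics for some skew products}, Israel J.\ Math.\ 128 (2002) 93--134.

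\bibitem[DeHuVa]{DeHuVa} V.\ Delecroix, P.\ Hubert and F.\ Valdez, \textit{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[DoSa]{DoSa} D.\ Dolgopyat and O.\ Sarig, \textit{Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.

\bibitem[FrUl]{FrUl} K.\ Fr\k{a}czek and C.\ Ulcigrai, \textit{Non-ergodic $\Z$-periodic billiards and infinite translation surfaces}, Invent.\ Math.\ 197 (2014) 241--298.

\bibitem[GuJu]{GuJu} E.\ Gutkin and C.\ Judge, \textit{Affine mappings of translation surfaces: geometry and arithmetic}, Duke Math.\ J.\ 103 (2000) 191--213.

\bibitem[He]{He} M.\ Herman, \textit{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ.\ Math.\ IH\'ES 49 (1979) 5--233.

\bibitem[HoHuWe]{HoHuWe} P.\ Hooper, P.\ Hubert and B.\ Weiss, \textit{Dynamics on the infinite staircase}, Discrete Contin.\ Dyn.\ Syst.\ 33 (2013) 4341--4347.

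\bibitem[KeMaSm]{KeMaSm} S.\ Kerckhoff, H.\ Masur and J.\ Smillie, \textit{Ergodicity of billiard flows and quadratic differentials}, Ann.\ of Math.\ (2) 124 (1986) 293--311.

\bibitem[MSTr]{MSTr} A.\ M\'alaga Sabogal and S.\ Troubetzkoy, \textit{Unique ergodicity for infinite area translation surfaces}, arXiv:1908.04019.

\bibitem[MaTa]{MaTa} H.\ Masur and S.\ Tabachnikov, \textit{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.\ 1A, North-Holland, 2002, 1015--1089.

\bibitem[Sa]{Sa} O.\ Sarig, \textit{Unique ergodicity for infinite measures}, Proceedings of the International Congress of Mathematicians, Hyderabad, 2010, 1777--1803.

\bibitem[Tr]{Tr} R.\ Trevi\~no, \textit{On the ergodicity of flat surfaces of finite area}, Geom.\ Funct.\ Anal.\ 24 (2014) 360--386.

\bibitem[Ve1]{Ve1} W.\ Veech, \textit{Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans.\ Amer.\ Math.\ Soc.\ 140 (1969) 1--33.

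\bibitem[Ve2]{Ve2} W.\ Veech, \textit{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent.\ Math.\ 97 (1989) 553--583.

\bibitem[Vo]{Vo} Ya.\ Vorobets, \textit{Ergodicity of billiards in polygons}, Sb.\ Math.\ 188 (1997) 389--434.

\end{thebibliography}
\end{document}
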